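\documentclass[reqno,10pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[On the resonant mean field equation]{On the resonant mean field equation on domains with several holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
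$$\Delta u+\la\frac{e^u}{\int_\Omega e^u}=0\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega,$$
on a smooth bounded domain of $\rr^2$. We show that if $\Omega$ has at least four holes, then a solution exists for every sufficiently large $\la$, the resonant values $\la\in8\pi\mathbb N$ included, and the number of solutions tends to infinity with $\la$. No symmetry, smallness or nondegeneracy assumption is made. The same holds with two or three holes under an explicit condition on harmonic measures, which is satisfied when two of the holes are small. At resonance the solutions concentrate along two closed curves and carry a bounded number of point bubbles.
\end{abstract}
\subjclass{35J60, 35J25, 35B34, 35B40, 30C85}
\keywords{mean field equation, resonance, multiply connected domain, harmonic measure, concentration on curves}
\maketitle

\section{Introduction}

This paper is devoted to the Dirichlet problem
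\begin{equation}\label{p}
\left\{\begin{aligned}
&\Delta u+\la\frac{e^u}{\int_\Omega e^u}=0&&\hbox{in }\Omega,\\
&u=0&&\hbox{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $\la>0$ and $\Omega\subset\rr^2$ is a smooth bounded domain with $g$ holes, that is, with $n=g+1$ boundary components. It is the Euler--Lagrange equation of $\frac12\int_\Omega|\nabla u|^2-\la\ln\int_\Omega e^u$ on $H^1_0(\Omega)$, and it describes the mean field limit of Onsager's point vortex gas \cite{clmp,k}.

For $\la<8\pi$ a solution is found by minimization. Beyond $8\pi$ the topology of $\Omega$ matters. If $g=0$ there is no solution for large $\la$ (Battaglia \cite{b}). If $g\ge1$, Ding, Jost, Li and Wang \cite{djlw} found a solution for $8\pi<\la<16\pi$. Chen and Lin \cite{cl1,cl2} then showed that for $8\pi k<\la<8\pi(k+1)$ the Leray--Schauder degree equals $\binom{k+g-1}{k}$. Thus one hole gives a solution whenever $\la\notin8\pi\mathbb N$.

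At the resonant values $\la=8\pi k$ the a priori bounds fail and this argument does not apply. For $k=1$, solvability was characterized by Chang, Chen and Lin \cite{ccl} and by Bartolucci and Lin \cite{bl}; for instance, a disc with a small eccentric hole carries no solution. For $k\ge2$ much less is known. Ould Ahmedou and Pistoia \cite{ap} found a solution on $\Omega\setminus\overline{B(\xi,\epsilon)}$ when $\epsilon$ is small and $\Omega$ has a rotational symmetry about $\xi$ which depends on $k$. They asked what happens without symmetry, according to whether or not $\xi$ is a critical point of Robin's function. Esposito, Figueroa and Pistoia \cite{efp} treated several small holes with suitably tuned radii, and Bartolucci and De Marchis \cite{bd} treated sufficiently thin domains. In these results the domain is chosen after $\la$. The Morse theory at resonance of Ahmedou and Ben Ayed \cite{ab} needs information on the critical points at infinity.

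We show that topology alone gives solutions at all high resonances.

\begin{thm}\label{main}
Let $\Omega$ have at least four holes. For every $M\in\mathbb N$ there is $\Lambda>0$ such that problem \eqref{p} has at least $M$ solutions for every $\la\ge\Lambda$. In particular, it is solvable at $\la=8\pi k$ for all but finitely many $k\in\mathbb N$.
\end{thm}

As far as we know, no earlier result gives solutions at infinitely many resonant values on a fixed domain without symmetry. The multiplicity also seems to be new for $\la\notin8\pi\mathbb N$, because the degree bounds the number of solutions from below only if their local indices are controlled.

Theorem \ref{main} follows from a more precise statement. Let $\Gamma_1,\dots,\Gamma_n$ be the components of $\partial\Omega$, in any order. Let $\om_j$ be the harmonic function equal to $1$ on $\Gamma_j$ and to $0$ on the rest of $\partial\Omega$. We call a pair $\{i,j\}$, $i\neq j$, \emph{separated} if
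$$\{z\in\overline\Omega:\ \om_i(z)+\om_j(z)\ge\tfrac12\}\quad\hbox{is disconnected.}$$
If $n\ge5$ a separated pair always exists, because the complete graph on five vertices is not planar (Lemma \ref{five}).

\begin{thm}\label{main2}
Let $\Omega$ have at least two holes and a separated pair. Then the conclusion of Theorem \ref{main} holds.

Moreover, the boundary components can be numbered so that $h:=1-2\om_1-2\om_2$ vanishes exactly on two disjoint analytic Jordan curves and has a critical point $p$ with $h(p)>0$. Given $l_0\ge0$ in $\zz$, for every large $k$ there are $l\in\{l_0,l_0+1\}$ and a solution $u$ of \eqref{p} with $\la=8\pi k$ such that, as $\la\to\infty$,
\begin{equation}\label{shape}
u=\la\,\frac{1-|h|}{\int_\Omega|\nabla h|^2}+O(1)\ \hbox{ on compact subsets of }\overline\Omega\setminus\{p\},\qquad
\la\,\frac{\int_{B(p,r)}e^u}{\int_\Omega e^u}=8\pi l+o(1),
\end{equation}
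where $r>0$ is a small fixed number.
\end{thm}

For pierced domains we obtain the following.

\begin{cor}\label{pierced}
Let $D$ be a smooth bounded domain. For every sufficiently small $\epsilon$, the conclusion of Theorem \ref{main} holds in the following domains:
\begin{itemize}
\item[(i)] $\Omega=D\setminus\big(\overline{B(\xi_1,\epsilon)}\cup\overline{B(\xi_2,\epsilon)}\big)$, where $\xi_1\ne\xi_2$ are any points of $D$;
\item[(ii)] $\Omega=D\setminus\overline{B(\xi,\epsilon)}$, provided some component of $\partial D$ has harmonic measure less than $\frac12$ at $\xi\in D$.
\end{itemize}
\end{cor}

The condition in (ii) holds for all $\xi$ if $D$ has at least two holes, and for all $\xi$ off one curve if $D$ has one hole. For such $D$ and $\xi$, and $\epsilon$ fixed and small, both questions of \cite{ap} therefore have a positive answer for all large $k$, and Robin's function plays no role.

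The threshold $\Lambda$ depends on the domain, and we prove nothing about the resonances below it or about domains with a single hole. We also leave two questions open.

\smallskip
\noindent\textsc{Question 1:} \textit{is Theorem \ref{main} true for every domain with three holes?}

\noindent\textsc{Question 2:} \textit{does the number of solutions grow at least like the Chen--Lin degree, that is, like $\la^{g-1}$?}
\smallskip

Let us describe the argument. Solutions of the Liouville equation which concentrate on a closed curve were constructed by Kowalczyk, Pistoia and Vaira \cite{kpv} in doubly connected domains, away from a sequence of resonances. That level sets of harmonic functions are the candidate curves in general was observed in \cite[Remark 1.1]{kprv}. A curve of mass $8\pi\beta$ turns out to be resonant when $\beta$ is an integer, which cannot be avoided if $\la=8\pi k$ and there is only one curve. With two curves only $\beta_1+\beta_2$ has to be an integer. A similar splitting of the mass among small holes is used in \cite{efp}, where the radii control the splitting.

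On a fixed domain the splitting is dictated by $k$, and it may be resonant. The key observation is that we can then insert a point bubble at a saddle of $h$. The bubble takes its mass $8\pi$ from \emph{both} curves, in fixed positive proportions, and so it moves $\beta_1$ and $\beta_2$ away from the integers. Near the curves and the bubbles we use exact solutions given by Liouville's formula, in the spirit of Baraket and Pacard \cite{bp}. The matching is solved by a degree argument, so the saddle may be degenerate.

\section{The ansatz}\label{uno}

We identify $\rr^2$ with $\cc$ and assume $n\ge3$. Let $G(z,q)=\frac1{2\pi}\ln\frac1{|z-q|}+H(z,q)$ be the Green function of $\Omega$, and let $\cG$ be the inverse of $-\Delta$ with Dirichlet conditions. It is enough to find $\tau>0$ and $u$ with
\begin{equation}\label{liou}
\Delta u+e^u=0\ \hbox{ in }\Omega,\qquad u=2\ln\tau-\tau\ \hbox{ on }\partial\Omega,\qquad\int_\Omega e^u=\la,
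\end{equation}
since then $u+\tau-2\ln\tau$ solves \eqref{p}. By Liouville's formula, the functions
\begin{equation}\label{blocks}
\ln\frac{|\nabla\Psi|^2}{2\cosh^2(\Psi/2)}\qquad\hbox{and}\qquad\ln\frac{8|f'|^2}{(1+|f|^2)^2}
\end{equation}
solve $\Delta u+e^u=0$ whenever $\Psi$ is harmonic without critical points and $f$ is meromorphic and locally injective.

\subsection*{The curves and the saddle}
Let $I=\{1\}$ or $I=\{1,2\}$, and put
$$h:=1-2\sum_{j\in I}\om_j,\qquad\sigma:=\sgn h.$$
We say that $I$ is \emph{admissible} if the following holds. The set $\gamma:=\{h=0\}$ is a disjoint union of analytic Jordan curves $\gamma_j$, $j\in I$, on which $\nabla h\ne0$, and $\{h<0\}$ is the disjoint union of the ring domains bounded by $\Gamma_j$ and $\gamma_j$. We fix an admissible $I$ and set $\nu:=\nabla h/|\nabla h|$ on $\gamma$.

The domain $\{h>0\}$ has $n$ boundary curves. On each of them $h$ is constant and $\nabla h\neq0$. By the argument principle $h_z$ has $n-2\ge1$ zeros in this domain. We fix one of them, $p$, and write
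$$h_z=-A(z-p)^\mu+O(|z-p|^{\mu+1}),\qquad A\ne0,\quad\mu\ge1.$$
We also fix a disc $N_0:=B(p,r)$ whose closure lies in $\Omega\cap\{h>0\}$.

\subsection*{A transmission problem}
Let $J$ be harmonic near $\gamma$. We denote by $\cT J$ the function which is harmonic in $\Omega\setminus\gamma$, vanishes on $\partial\Omega$, and is such that
$$\cS J:=\cT J+\sigma J\quad\hbox{extends harmonically across }\gamma.$$
It is unique by the maximum principle. To construct it, let $T_0$ be harmonic on $W\setminus\gamma$, where $W\Subset\Omega$ is a neighbourhood of $\gamma$, and suppose that $T_0+\sigma J$ extends harmonically across $\gamma$. One possible choice is $T_0=-\sigma J$. If $\chi\in C^\infty_c(W)$ equals $1$ near $\gamma$, then
\begin{equation}\label{T}
\cT J=\chi T_0+\cG\big[2\nabla\chi\cdot\nabla T_0+T_0\Delta\chi\big].
\end{equation}

\subsection*{The parameters}
The function $J^0:=\ln(2|\nabla h|^2)$ is harmonic near $\gamma$. For $j\in I$ set
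$$b_j:=\frac1{4\pi}\int_{\gamma_j}\partial_\nu h>0,\qquad c_j:=\frac1{4\pi}\int_{\gamma_j}\partial_\nu\cS J^0,\qquad b:=\sum_{j\in I}b_j=\frac1{8\pi}\int_\Omega|\nabla h|^2.$$
Fix an integer $l\ge0$, the number of point bubbles. Given $\la$, we define $\tau_0$ and $\beta_j$ by the linear equations
\begin{equation}\label{beta}
\beta_j=b_j\tau_0+c_j-2l\,\om_j(p)\quad(j\in I),\qquad\sum_{j\in I}\beta_j+l=\frac\la{8\pi}.
\end{equation}
Thus $\tau_0=\la/(8\pi b)+O(1)$. Until the end of the proof of Proposition \ref{resto} we assume that, for a fixed $\kappa>0$,
\begin{equation}\label{nr}
\dist(\beta_j,\zz)\ge\kappa\qquad\hbox{for all }j\in I,
\end{equation}
and that $\la$ is large. The positive constants $c,C$ and all the $O(\cdot)$ terms may depend on $\Omega,I,p,r,l,\kappa$, but not on $\la$ or on the unknowns introduced below.

Near $\gamma$ consider the harmonic function
$$\Psi^0:=\tau_0h-8\pi l\,G(\cdot,p)+\cS J^0.$$
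Since $\int_{\gamma_j}\partial_\nu G(\cdot,p)=\om_j(p)$, we have $\int_{\gamma_j}\partial_\nu\Psi^0=4\pi\beta_j$. Hence near $\gamma_j$ there is a holomorphic function $w=x+iy$, with values in the cylinder $\cc/2\pi i\zz$, such that
$$\Psi^0=2\beta_jx.$$
In a fixed neighbourhood of $\gamma_j$ we have $x=h/(2b_j)+O(1/\tau_0)$. So there is $a>0$, independent of $\la$, such that $w$ maps a collar of $\gamma_j$ conformally onto $\{|x|<5a\}$, with uniform bounds on the derivatives of $w$ and of its inverse. On $\gamma_j$ we have $x=O(1/\tau_0)$. We take $a$ so small that the collars stay away from each other, from $N_0$ and from $\partial\Omega$.

Let $N(t)$ be the union over $j\in I$ of the collars $\{|x|<t\}$, and put
$$N:=N(a),\qquad\cO:=\Omega\setminus\overline{N\cup N_0},\qquad\cO':=\Omega\setminus\overline{N(a/2)\cup B(p,r/2)}.$$
Sobolev norms on $N$ are computed in the coordinate $w$. Note that $|h|\ge c$ outside $N(a/2)$.

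\subsection*{The unknowns}
If $l\ge1$, by Lemma \ref{stieltjes} the holomorphic map
\begin{equation}\label{Z}
Z(\zeta):=\Big(A\zeta_i^\mu-2\sum_{j\ne i}\frac1{\zeta_i-\zeta_j}\Big)_{1\le i\le l}
\end{equation}
has an isolated zero in $\cc^l$. Let $U$ be a ball centred at this zero, whose closure contains no other zero and no point with two equal coordinates. As $Z$ is holomorphic, $\deg(Z,U,0)>0$. If $l=0$, everything that involves $\zeta$ is to be omitted.

Put $\eps:=\tau_0^{-1/(\mu+1)}$. The unknowns are $s\in[-1,1]$, $\zeta\in\overline U$ and a pair of real functions $(\varphi,\varrho)$ in
$$K:=\big\{(\varphi,\varrho):\ \varphi\hbox{ is harmonic in }N,\ \ \|\varphi\|_{H^3(N)}\le\eps^{1/3},\ \ \|\varrho\|_{H^1(\cO)}\le\tau_0^{-3}\big\}.$$
We extend $\varrho$ by zero outside $\cO$, and define
\begin{gather*}
\tau:=\tau_0+\eps^{1/2}s,\qquad q_i:=p+\eps\zeta_i,\qquad P(z):=\prod_{i=1}^l(z-q_i),\\
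\Psi:=\Psi^0+\varphi,\qquad J:=\ln\frac{2|\nabla\Psi|^2}{\tau^2},\qquad v:=-\cG[\sigma\varrho],\\
V:=\tau h-8\pi\sum_{i=1}^lG(\cdot,q_i)+\cT J+v.
\end{gather*}
Here $|\nabla\Psi|\ge c\tau_0$, because $H^3(N)\subset C^1(\overline N)$. So $J$ is harmonic in $N$. The function $v\in H^2(\Omega)$ is harmonic in $N\cup N_0$. In $N_0$ there is a unique holomorphic function $\Phi$ with $\Phi(p)\in\rr$ and
\begin{equation}\label{Phi}
2\re\Phi=\ln\frac{\tau^2}8-\tau h+8\pi\sum_{i}H(\cdot,q_i)-\cT J-v,
\end{equation}
that is, $2\ln\tau-V=\ln\big(8|e^\Phi/P^2|^2\big)$. On the annulus $N_0\cap\cO'$ let $f$ be the primitive with zero mean of
$$\frac{e^\Phi}{P^2}-\frac1{z-p}\sum_i\operatorname{Res}_{q_i}\frac{e^\Phi}{P^2}.$$
Set
$$E:=-2\ln(1+e^{-\sigma\Psi})\ \hbox{ in }N\cap\cO',\qquad E:=-2\ln(1+|f|^2)\ \hbox{ in }N_0\cap\cO'.$$
We extend $E$ to $\cO'$, so that it vanishes near $\partial\Omega$, by a linear operator which is bounded in $H^3$ uniformly in $\la$. A higher order reflection in $x$ and in $|z-p|$, followed by a cut-off, does this. Our ansatz is
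\begin{equation}\label{ans}
u:=2\ln\tau-\sigma V+E\qquad\hbox{in }\cO'.
\end{equation}

\begin{lemma}\label{match}
Suppose that
\begin{align}
&\Psi=\tau h-8\pi\sum_iG(\cdot,q_i)+\cS J+v\quad\hbox{in }N,\label{e1}\\
&\varrho=e^u+\Delta E\quad\hbox{in }\cO,\label{e2}\\
&\Phi'(q_i)=2\sum_{j\ne i}\frac1{q_i-q_j}\quad(1\le i\le l),\label{e3}\\
&2\int_\gamma\partial_\nu\varphi+\int_\cO\varrho=0.\label{e4}
\end{align}
Then $u$ extends to a smooth solution of \eqref{liou}. It is given by the first formula of \eqref{blocks} in $N$ and by the second in $N_0$.
\end{lemma}

\begin{proof}
Equation \eqref{e1} says that $-\sigma V=J-\sigma\Psi$. So in $N\cap\cO'$
\begin{equation}\label{uN}
u=2\ln\tau+J-\sigma\Psi+E=\ln\frac{|\nabla\Psi|^2}{2\cosh^2(\Psi/2)},
\end{equation}
and the last expression is a solution in all of $N$.

Equations \eqref{e3} say that all the residues of $e^\Phi/P^2$ vanish. So $f$ extends meromorphically to $N_0$, with simple poles at the $q_i$ and with $f'=e^\Phi/P^2\ne0$. Thus $f$ is locally injective. By \eqref{Phi}, $u$ agrees in $N_0\cap\cO'$ with the second function in \eqref{blocks}, which is a solution in all of $N_0$.

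In $\cO$ we have $\Delta u=-\sigma\Delta v+\Delta E=-\varrho+\Delta E=-e^u$ by \eqref{e2}. Since $u\in H^2(\cO')$, the equation holds across $\partial N\cup\partial N_0$ too, and $u$ is smooth by elliptic regularity. On $\partial\Omega$ we have $V=\tau\sigma$, so that $u=2\ln\tau-\tau$.

It remains to compute the mass. Let $\mathbf n$ be the outer normal of $N\cup N_0$. We apply the divergence theorem, using \eqref{uN} and the harmonicity of $J$ in $N$, and using $u=\ln8+2\re\Phi-4\ln|P|+E$ near $\partial N_0$. This gives
\begin{equation}\label{masses}
\int_Ne^u=2\int_\gamma\partial_\nu\Psi-\int_{\partial N}\partial_{\mathbf n}E,\qquad\int_{N_0}e^u=8\pi l-\int_{\partial N_0}\partial_{\mathbf n}E.
\end{equation}
By \eqref{e2}, $\int_\cO e^u=\int_\cO\varrho+\int_{\partial N\cup\partial N_0}\partial_{\mathbf n}E$. The sum of the three integrals is $8\pi(\sum_j\beta_j+l)+2\int_\gamma\partial_\nu\varphi+\int_\cO\varrho$, which equals $\la$ by \eqref{beta} and \eqref{e4}.
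\end{proof}

\section{Estimate of the error terms}\label{due}

On the $j$-th collar define the holomorphic function
$$\psi:=\beta_j^{-1}\partial_w\varphi,\qquad\partial_w=\tfrac12(\partial_x-i\partial_y).$$
Since $\partial_w\Psi=\beta_j(1+\psi)$, we can write
\begin{equation}\label{J}
J=J^0+J^1+2\re\ln(1+\psi),\qquad J^1:=\ln\frac{|\nabla\Psi^0|^2}{\tau^2|\nabla h|^2}.
\end{equation}

\begin{lemma}\label{errore}
The following estimates hold uniformly on $K\times[-1,1]\times\overline U$:
\begin{align}
&\|\psi\|_{H^2(N)}\le C\tau_0^{-1}\eps^{1/3},\qquad\sup_{N(4a)}\big(|J^1|+|\cS J^1|\big)\le C\tau_0^{-1},\label{s1}\\
&\sup_N|J|+\|\cT J\|_{L^\infty(\Omega)}\le C,\qquad\|v\|_{H^2(\Omega)}\le C\tau_0^{-3},\label{s2}\\
&\|E\|_{H^3(\cO')}+\|e^u\|_{H^1(\cO)}\le e^{-c\tau_0},\label{s3}\\
&\eps\,\Phi'(q_i)=A\zeta_i^\mu+O(\eps).\label{s4}
\end{align}
\end{lemma}

\begin{proof}
Take $T_0=-\sigma F$ in \eqref{T}, with $\chi$ supported in $N(a/2)$. Interior estimates for harmonic functions show that every bounded harmonic function $F$ on $N$ satisfies
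\begin{equation}\label{Tb}
\|\cT F\|_{L^\infty(\Omega)}+\|\cT F\|_{H^2(\Omega\setminus\overline{N(a/2)})}\le C\sup_N|F|.
\end{equation}
The bound on $\psi$ follows from $\beta_j\ge c\tau_0$. The function $J^1$ is harmonic in $N(4a)$, and it is $O(1/\tau_0)$ there because $\nabla\Psi^0=\tau\nabla h+O(1)$. Now \eqref{s1} and \eqref{s2} follow from \eqref{J}, \eqref{Tb} and the $H^2$ estimate for $\cG$. We have used that $H^2\subset L^\infty$ in dimension two.

In $N\cap\cO'$ we have $\sigma\Psi\ge c\tau_0$ and $\|\Psi\|_{H^3}\le C\tau_0$. So the $H^3$ norm of $E$ there is at most $C\tau_0^3e^{-c\tau_0}$.

In $N_0$, formula \eqref{Phi} gives $\re\Phi\le-c\tau_0$ and $\|\re\Phi\|_{H^2}\le C\tau_0$. By the Cauchy--Riemann equations, $\|e^\Phi\|_{H^2(N_0)}\le C\tau_0^2e^{-c\tau_0}$. On the annulus $N_0\cap\cO'$ the function $P^{-2}$ is bounded together with its derivatives, and the sum of the residues of $e^\Phi/P^2$ is a contour integral inside this annulus. Hence the $H^3$ norms of $f$ and $E$ on the annulus are exponentially small. This proves the bound on $E$.

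In $\cO$ we then have $u=2\ln\tau-\tau|h|+O(1)\le-c\tau_0$ and $\|u\|_{H^1}\le C\tau_0$, which gives the bound on $e^u$.

Finally, \eqref{Phi} and interior estimates give $\Phi'=-\tau h_z+O(1)$ in $B(p,r/2)$. Since $\tau_0\eps^{\mu+1}=1$, we get \eqref{s4}.
\end{proof}

\section{The linear theory}\label{tre}

We first isolate the principal part of $\cS$. On each collar, a holomorphic function $F$ on $N$ has an expansion $F=\sum_{m\in\zz}F_me^{mw}$. Put
$$F_\pm:=\sum_{\pm m>0}F_me^{mw},\qquad\Sigma F:=F_+-F_-.$$
The functions $e^{mw}$ are orthogonal in $H^2$ of the collar, so $\|\Sigma F\|_{H^2(N)}\le\|F\|_{H^2(N)}$.

\begin{lemma}\label{split}
If $F$ is bounded and holomorphic in $N$, then
$$\cS(\re F)=\re\Sigma F+\cK F\quad\hbox{in }N,$$
where $\cK$ is real linear, $\cK F$ is harmonic in $N(3a)$, and $\sup_{N(3a)}|\cK F|\le C\sup_N|F|$.
\end{lemma}

\begin{proof}
We have $|F_m|\le e^{-a|m|}\sup|F|$. So $F_+$ is holomorphic for $x<a$, and $F_-$ is holomorphic for $x>-a$. Therefore
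$$T_0:=(1-\sigma)\re F_+-(1+\sigma)\re F_--\sigma\re F_0$$
is defined and harmonic on $N(4a)\setminus\gamma$, and $T_0+\sigma\re F=\re\Sigma F$ in $N$. On $N(4a)\setminus N(3a)$ we have $|T_0|+|\nabla T_0|\le C\sup|F|$. Apply \eqref{T} with $\chi\in C_c^\infty(N(4a))$ equal to $1$ on $N(3a)$, and let $\cK F$ be the last term of that formula.
\end{proof}

On the $j$-th collar, a real harmonic function has a unique expansion
$$\varphi=\varphi_0+\varphi_0'x+\re\sum_{m\ne0}\varphi_me^{mw},\qquad\varphi_0,\varphi_0'\in\rr.$$
We define
\begin{equation}\label{L}
\cL\varphi:=\varphi-2\re\Sigma\big(\beta_j^{-1}\partial_w\varphi\big)=\varphi_0+\varphi_0'x+\re\sum_{m\ne0}\Big(1-\frac{|m|}{\beta_j}\Big)\varphi_me^{mw}.
\end{equation}
This operator has a kernel exactly when some $\beta_j$ is an integer. The next proposition is the only place where \eqref{nr} is used.

\begin{prop}\label{inv}
For every harmonic $R\in H^2(N)$ there is a unique harmonic function $\cL^{-1}R$ on $N$ whose image under $\cL$ is $R$. It has the same flux as $R$ through each $\gamma_j$, and
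\begin{equation}\label{inv1}
\|\cL^{-1}R\|_{H^3(N)}\le C\tau_0^2\|R\|_{H^2(N)}.
\end{equation}
If $R$ is harmonic in $N(2a)$, then also
\begin{equation}\label{inv2}
\|\cL^{-1}R\|_{H^3(N)}\le C\sup_{N(2a)}|R|.
\end{equation}
\end{prop}

\begin{proof}
Let $d\in\{0,2,3\}$ and $t\in\{a,2a\}$. By Parseval's identity in $y$, the square of the $H^d$ norm of $\varphi$ on $\{|x|<t\}$ is comparable to
$$|\varphi_0|^2+|\varphi_0'|^2+\sum_{m\ne0}|m|^{2d-1}e^{2t|m|}|\varphi_m|^2.$$
The operator $\cL^{-1}$ leaves the first two coefficients unchanged, and hence also the flux, which is $2\pi\varphi_0'$. It multiplies the $m$-th coefficient by $\theta_m:=\beta_j/(\beta_j-|m|)$. By \eqref{nr},
$$|\theta_m|\le1+\frac{|m|}\kappa,\qquad|m\theta_m|\le\beta_j\Big(1+\frac{\beta_j}\kappa\Big).$$
The second inequality gives \eqref{inv1}. The first gives \eqref{inv2}, because $|m|^7e^{2a|m|}\le C|m|^{-1}e^{4a|m|}$.
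\end{proof}

\section{A degree argument and the proof of the main theorems}\label{quattro}

\begin{prop}\label{resto}
Let $I$ be admissible, let $l\ge0$ be an integer and let $\kappa>0$. There is $\la_0$ such that, for every $\la\ge\la_0$ for which the numbers $\beta_j$ in \eqref{beta} satisfy \eqref{nr}, problem \eqref{p} has a solution satisfying \eqref{shape}.
\end{prop}

\begin{proof}
{\em Step 1: the fixed point map.}
By \eqref{J}, Lemma \ref{split} and \eqref{L}, equation \eqref{e1} is equivalent to
$$\cL\varphi=\eps^{1/2}s\,h+R_1+R_2,$$
where
\begin{align*}
R_1&:=-8\pi\sum_i\big(G(\cdot,q_i)-G(\cdot,p)\big)+\cS J^1+2\cK\ln(1+\psi),\\
R_2&:=2\re\Sigma\big(\ln(1+\psi)-\psi\big)+v.
\end{align*}
The function $R_1$ is harmonic in $N(2a)$, and $R_2$ is harmonic in $N$. We use Lemmas \ref{errore} and \ref{split}, the inequality $\tau_0^{-1}\le\eps$, and the fact that $H^2(N)$ is an algebra. They give
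\begin{equation}\label{R}
\sup_{N(2a)}|R_1|\le C\eps,\qquad\|R_2\|_{H^2(N)}\le C\big(\tau_0^{-2}\eps^{2/3}+\tau_0^{-3}\big).
\end{equation}
Define
$$\hat\varphi:=\cL^{-1}\big(\eps^{1/2}s\,h+R_1+R_2\big),\qquad\hat\varrho:=(e^u+\Delta E)|_\cO.$$
Apply \eqref{inv2} to $\eps^{1/2}sh+R_1$ and \eqref{inv1} to $R_2$, and recall \eqref{s3}. For large $\la$ we get
$$\|\hat\varphi\|_{H^3(N)}\le C\big(\eps^{1/2}+\eps^{2/3}+\tau_0^{-1}\big)\le\eps^{1/3},\qquad\|\hat\varrho\|_{H^1(\cO)}\le Ce^{-c\tau_0}\le\tau_0^{-3}.$$
So, with $Q:=(-1,1)\times U$, the map $\mathcal A:=(\hat\varphi,\hat\varrho)$ sends $K\times\overline Q$ into $K$.

\medskip
{\em Step 2: the finite dimensional equations.}
Define $\mathcal B:K\times\overline Q\to\rr\times\cc^l$ by
$$\mathcal B:=\bigg(\eps^{-1/2}\Big(2\int_\gamma\partial_\nu\hat\varphi+\int_\cO\varrho\Big),\ \Big(\eps\Phi'(q_i)-2\sum_{j\ne i}\frac1{\zeta_i-\zeta_j}\Big)_{1\le i\le l}\bigg).$$
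The system \eqref{e1}--\eqref{e4} is equivalent to $(\varphi,\varrho)=\mathcal A$, $\mathcal B=0$. Since $\cL^{-1}$ preserves fluxes, \eqref{R} gives $\int_\gamma\partial_\nu\hat\varphi=4\pi b\,\eps^{1/2}s+O(\eps)$. Together with \eqref{s4} this yields, uniformly on $K\times\overline Q$,
\begin{equation}\label{B}
\mathcal B=\mathcal B_0(s,\zeta)+O(\eps^{1/2}),\qquad\mathcal B_0(s,\zeta):=\big(8\pi bs,\,Z(\zeta)\big).
\end{equation}
The map $\mathcal B_0$ does not depend on $\la$, has no zero on $\partial Q$, and $\deg(\mathcal B_0,Q,0)\ne0$.

\medskip
{\em Step 3: continuity.}
Fix $\la$. By Rellich's theorem, $K$ is a compact convex subset of the Hilbert space $X:=L^2(N)\times L^2(\cO)$. We claim that $\mathcal A$ and $\mathcal B$ are continuous for this topology.

Along a convergent sequence in $K\times\overline Q$, the functions $\varphi$ converge in $C^1(\overline N)$, because the embedding of $H^3$ is compact, and the functions $v$ converge in $H^2$. Hence $\psi$, $J$, $\cT J$, $\Phi$, $f$ and $R_1$ converge uniformly. The functions $\ln(1+\psi)-\psi$ converge uniformly and are bounded in $H^2(N)$, so $R_2$ converges weakly in $H^2(N)$. In the same way $E$ converges weakly in $H^3$, first on $(N\cup N_0)\cap\cO'$ and then on $\cO'$. It follows that $\hat\varphi$ and $\hat\varrho$ converge in $L^2$, and that $\mathcal B$ converges.

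\medskip
{\em Step 4: existence.}
Let $\Pi:X\to K$ be the nearest point projection. For $t\in[0,1]$, $\xi\in X$ with $\|\xi\|\le1$, and $\eta\in\overline Q$, consider
$$(\xi,\eta)\longmapsto\Big(\xi-t\mathcal A(\Pi\xi,\eta),\ \ t\mathcal B(\Pi\xi,\eta)+(1-t)\mathcal B_0(\eta)\Big).$$
This is a homotopy of compact perturbations of the identity. For large $\la$ it has no zero with $\|\xi\|=1$, since $K$ lies in the open unit ball of $X$. It has no zero with $\eta\in\partial Q$, by \eqref{B}. So its Leray--Schauder degree at $t=1$ equals $\deg(\mathcal B_0,Q,0)\neq0$, and there is a zero $(\xi,\eta)$ at $t=1$. Then $\xi\in K$, so $\Pi\xi=\xi$ and \eqref{e1}--\eqref{e4} hold. Lemma \ref{match} gives a solution $u$ of \eqref{liou}.

\medskip
{\em Step 5: the shape of the solution.}
We have $u=2\ln\tau-\tau|h|+O(1)$ on compact subsets of $\overline\Omega\setminus\{p\}$. In $\cO'$ this follows from \eqref{ans} and Lemma \ref{errore}. In $N$ it follows from \eqref{blocks}, since $\Psi=\tau h+O(1)$ and $J=O(1)$. In $N_0$ it follows from \eqref{blocks} and \eqref{Phi}, since $f'$, and hence $f$, is exponentially small at any fixed distance from $p$. Moreover $\tau=\la/\int_\Omega|\nabla h|^2+O(1)$, and $\int_{N_0}e^u=8\pi l+o(1)$ by \eqref{masses} and \eqref{s3}. Thus $u+\tau-2\ln\tau$ satisfies \eqref{shape}.
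\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{adm} we can number the boundary components so that both $\{1,2\}$ and $\{1\}$ are admissible.

Take first $I=\{1,2\}$, and write $\beta_j(l)$ for the solution of \eqref{beta} at a given $\la$. Recall that $h(p)=1-2\om_1(p)-2\om_2(p)>0$. If $l$ is increased by one, then $\tau_0$ decreases by $h(p)/b$. Therefore
$$\beta_j(l+1)=\beta_j(l)-\delta_j,\qquad\delta_j:=2\om_j(p)+\frac{b_j}b\,h(p).$$
The numbers $\delta_1,\delta_2$ are positive, do not depend on $\la$ or $l$, and have sum $1$. So $\dist(\delta_1,\zz)=\min\{\delta_1,\delta_2\}$ is positive, and we call it $4\kappa$.

Suppose that $\dist(\la/8\pi,\zz)\le\kappa$. For each $l_0\ge0$, at least one $l\in\{l_0,l_0+1\}$ satisfies $\dist(\beta_1(l),\zz)\ge2\kappa$. For this $l$ the number $\beta_2(l)=\la/8\pi-l-\beta_1(l)$ is at distance at least $\kappa$ from $\zz$, so \eqref{nr} holds. Proposition \ref{resto} now proves the second part of the theorem. We also see that at least $M$ of the integers $l=0,\dots,2M-1$ satisfy \eqref{nr}.

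Suppose instead that $\dist(\la/8\pi,\zz)>\kappa$. Then we take $I=\{1\}$, with the corresponding $h$ and $p$. Now $\beta_1=\la/8\pi-l$, so \eqref{nr} holds for every $l$.

Let $\Lambda$ exceed the finitely many thresholds of Proposition \ref{resto} for these two sets $I$ and for $l<2M$. In either case we obtain $M$ solutions for each $\la\ge\Lambda$. They correspond to different values of $l$, so they are distinct by the second relation in \eqref{shape} if $\Lambda$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorem \ref{main2} with Lemma \ref{five}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pierced}]
In both cases $\Omega$ has at least two holes. As $\epsilon\to0$, the harmonic measure of a circle of radius $\epsilon$ tends to zero uniformly at any fixed distance from its centre.

In case (i), let $\Gamma_1,\Gamma_2$ be the two small circles. In case (ii), let $\Gamma_1$ be the small circle and let $\Gamma_2$ be the component of $\partial D$ in the statement; its harmonic measure decreases when $D$ is pierced. In both cases, for small $\epsilon$, we have $\om_1+\om_2<\frac12$ on a fixed small circle concentric with $\Gamma_1$. So $\{1,2\}$ is separated, and Theorem \ref{main2} applies.
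\end{proof}

\appendix
\section{Level sets of harmonic measures}

Let $n\ge3$, and let $D_j$ be the component of $\widehat\cc\setminus\Omega$ bounded by $\Gamma_j$. We extend each $\om_j$ continuously to the sphere $\widehat\cc$ by making it constant on every $D_i$. Then $\sum_j\om_j=1$. Put
$$X_{ij}:=\{z\in\widehat\cc:\ \om_i+\om_j\ge\tfrac12\}.$$
The pair $\{i,j\}$ is separated if and only if $X_{ij}$ is disconnected. By the maximum principle, $X_{ij}$ is the closure of $\{\om_i+\om_j>\frac12\}$, and each component of this open set contains $D_i$ or $D_j$. So for a separated pair both sets have exactly two components, one containing $D_i$ and the other $D_j$.

\begin{lemma}\label{five}
If $n\ge5$, there is a separated pair.
\end{lemma}

\begin{proof}
Let $i,j,i',j'$ be distinct. Then $X_{ij}\cap X_{i'j'}=\emptyset$. Indeed, in $\Omega$ the sum of the four harmonic measures is less than $1$, because there is a fifth one. On each $D_s$, one of the sums $\om_i+\om_j$ and $\om_{i'}+\om_{j'}$ vanishes.

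Suppose that all the sets $X_{ij}$ are connected. Choose $z_i\in D_i$ for $1\le i\le5$, and join $z_i$ to $z_j$ by a smooth path in a small neighbourhood of $X_{ij}$. The ten paths miss some point of the sphere. So we obtain a continuous map from the complete graph on five vertices to the plane, under which edges without a common vertex have disjoint images. No such map exists, by the van Kampen--Flores theorem \cite[Theorem 5.1.1]{m}.
\end{proof}

\begin{lemma}\label{adm}
If there is a separated pair, then the boundary components can be numbered so that $\{1,2\}$ and $\{1\}$ are admissible.
\end{lemma}

\begin{proof}
For a separated pair $\{i,j\}$, let $X_i\supset D_i$ and $X_j\supset D_j$ be the components of $X_{ij}$. Let $W_i$ be the component of $\widehat\cc\setminus X_i$ which contains $X_j$, and put $Y_i:=\widehat\cc\setminus W_i$. Define $W_j$ and $Y_j$ symmetrically. Then $Y_i\supset X_i$ and $Y_j\supset X_j$ are disjoint compact connected sets, and $\om_i+\om_j=\frac12$ on their boundaries. Neither of them separates the sphere, so $W_i\cap W_j$ is connected by Janiszewski's theorem. Each $D_s$ lies in $Y_i$, in $Y_j$ or in $W_i\cap W_j$.

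\medskip
{\em Step 1: for every separated pair $\{i,j\}$,}
\begin{equation}\label{comp}
s\ne i,\quad D_s\subset Y_i\quad\Longrightarrow\quad\om_s<\om_i\ \hbox{ in }W_i\cap\Omega.
\end{equation}
Let $\phi_1$ be the sum of $\om_s$ over all such $s$, minus $\om_i$. Let $\phi_2:=\phi_1-(1-2\om_i-2\om_j)$. Then $\phi_1=\phi_2$ on $\partial Y_i\cup\partial Y_j$. Also $\phi_1=0$ on $\partial\Omega\cap W_i$, and $\phi_2\le0$ on $\partial\Omega\cap W_j$.

Suppose that $m:=\max_{\partial Y_i}\phi_1>0$. As $\phi_1$ is not constant in $\Omega$, the strong maximum principle gives $\phi_1<m$ in $W_i\cap\Omega$, and in particular on $\partial Y_j$. So $\phi_2<m$ on the whole boundary of $W_j\cap\Omega$, hence inside it, and in particular on $\partial Y_i$. This contradicts the definition of $m$. Therefore $m\le0$, so $\phi_1<0$ in $W_i\cap\Omega$, and \eqref{comp} follows.

\medskip
{\em Step 2: choice of the pair.}
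Take a separated pair for which $Y_i\cup Y_j$ contains the least number of the sets $D_s$. We claim that it contains only $D_i$ and $D_j$.

Suppose, say, that $D_s\subset Y_i$ with $s\ne i$. By \eqref{comp}, $\om_s+\om_j\le\om_i+\om_j<\frac12$ in $W_i\cap W_j$. So $X_{sj}\subset Y_i\cup Y_j$, and $\{s,j\}$ is separated. Denote by primes the sets associated with this new pair. The connected set $W_i$ misses $X_s'$ and contains $X_j'$, so $W_s'\supset W_i$. In the same way $W_j'\supset W_j$. Thus $Y_s'\subset Y_i$ and $Y_j'\subset Y_j$, and minimality forces $D_i\subset Y_s'$. Applying \eqref{comp} to the pair $\{s,j\}$, we get $\om_i<\om_s$ in $W_i\cap\Omega$. This contradicts \eqref{comp} for the pair $\{i,j\}$, and proves the claim.

Renumber so that this pair is $\{1,2\}$. By the maximum principle, each component of $\{\om_1+\om_2<\frac12\}$ contains some $D_s$ with $s\ge3$. All these $D_s$ lie in $W_1\cap W_2$. Hence $\{\om_1+\om_2<\frac12\}=W_1\cap W_2$ is connected.

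\medskip
{\em Step 3: regularity of the level set.}
Let $I=\{1,2\}$. We know that, in $\widehat\cc$, the set $\{h>0\}$ is connected and $\{h<0\}$ has $|I|$ components, with disjoint closures.

Suppose that $h(z_0)=0$ and $\nabla h(z_0)=0$. Then at least four sectors of alternating sign meet at $z_0$, and the negative ones belong to a single component of $\{h<0\}$. Joining two of them inside this component, we obtain a Jordan curve through $z_0$ on which $h\le0$ and which has positive sectors on both sides. This is impossible, since $\{h>0\}$ is connected.

So $\{h=0\}$ is a disjoint union of analytic Jordan curves. Its complement has $|I|+1$ components, so there are $|I|$ curves. Each component of $\{h<0\}$ is therefore a Jordan domain, and it contains exactly one set $D_j$, with $j\in I$. Thus $\{1,2\}$ is admissible.

Finally, let $I=\{1\}$. The set $\{\om_1>\frac12\}$ is connected. On the curve $\gamma_1$ just found we have $\om_1=\frac12-\om_2<\frac12$. Hence $\om_1<\frac12$ on the side of $\gamma_1$ which contains all the $D_s$ with $s\ne1$. Every component of $\{\om_1<\frac12\}$ contains one of these $D_s$, so this set is connected too. The argument just given shows that $\{1\}$ is admissible.
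\end{proof}

\section{The position of the bubbles}

The equations $Z(\zeta)=0$ are of the type studied by Heine and Stieltjes (see \cite[\S\S6.7--6.8]{sz}). We give a short proof of the fact that we need.

\begin{lemma}\label{stieltjes}
Let $A\ne0$, $\mu\ge1$ and $l\ge1$. The map $Z$ in \eqref{Z} has an isolated zero in the set of points of $\cc^l$ with distinct coordinates.
\end{lemma}

\begin{proof}
Let $P$ be a monic polynomial of degree $l$. If its roots $\zeta_i$ are simple, then $P''(\zeta_i)/P'(\zeta_i)=2\sum_{j\ne i}(\zeta_i-\zeta_j)^{-1}$. In that case $Z(\zeta)=0$ if and only if $P$ divides $Az^\mu P'-P''$. Conversely, any $P$ with this divisibility property solves a second order linear equation without singular points, so its roots are simple.

Let $\Xi(P)$ be the remainder of $Az^\mu P'-P''$ modulo $P$. In terms of coefficients, $\Xi$ is a polynomial map from $\cc^l$ to $\cc^l$. It suffices to show that $\Xi^{-1}(0)$ is finite and nonempty.

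Give the coefficient of $z^{l-i}$ in $P$ the weight $i$. The coefficient of $z^{l-i}$ in the remainder of $z^\mu P'$ is weighted homogeneous of degree $\mu-1+i$. The same coefficient of $P''$ has the lower degree $i-2$. The remainder of $z^\mu P'$ vanishes only for $P=z^l$, because a nonzero root of $P$ has smaller multiplicity in $z^\mu P'$ than in $P$. By scaling, $\Xi$ is proper. A proper holomorphic map from $\cc^l$ to itself is onto and has finite fibres \cite[\S15.1]{r}, and the proof is complete.
\end{proof}

\end{document}
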